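\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\pr}{pr}
\allowdisplaybreaks

\keywords{Periods of cusp forms, non-intersecting lattice paths, Weyl group, double zeta values, Mahler measure}
\subjclass[2020]{Primary 11F67, Secondary 05A15, 11M32}

\begin{document}

\title[Determinants of periods of cusp forms]{Determinants of periods of cusp forms and non-intersecting paths in a Weyl chamber}
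\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$. Lam and Wang recently proved by analytic means that the determinant formed from any $d$ inequivalent periods is non-zero. We evaluate these determinants for all sets of periods of the same parity. Up to binomial coefficients and a common factor, they count families of non-intersecting lattice paths in a Weyl chamber of type $A_2$. This gives, for every prime $p$, an exact criterion for a set of periods to determine the period polynomials modulo $p$. For the periods nearest to the center we prove a product formula, which shows that they do so for all $p>k-2$. As another application we give the coefficients of the relations among double zeta values. Furthermore, we show that the logarithm of the covolume of the lattice of integral period polynomials is $\mu k^2/12+O(k\log^2k)$, where $\mu$ is the Mahler measure of $1+x+y$.
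\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout this paper $k$ is a positive even integer and $S_k$ is the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$. We write
\[
w=k-2=2m,\qquad \nu=\lfloor m/3\rfloor,\qquad d=\dim S_k=\lfloor (m-1)/2\rfloor-\nu,
\]
and we assume $d\geq1$.

The periods of $f\in S_k$ are the numbers
\begin{equation}\label{period}
r_n(f)=\int_0^\infty f(it)\,t^n\,dt=\frac{n!}{(2\pi)^{n+1}}L(f,n+1)\qquad(0\leq n\leq w).
\end{equation}
They satisfy $r_{w-n}=(-1)^{k/2}r_n$. Setting aside the extreme periods $r_0$ and $r_w$, we may therefore take $n$ from one of the sets
\[
J^+=\{n\text{ even}\mid 0<n<m\},\qquad J^-=\{n\text{ odd}\mid 0<n\leq m\}.
\]
Manin \cite{Ma} proved that, for a Hecke eigenform, periods of the same parity have algebraic ratios. For the cusp form of weight $12$ his computation reads
\begin{equation}\label{Manin}
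\tbinom{10}{2}r_2:\tbinom{10}{4}r_4=1:3,\qquad
\tbinom{10}{1}r_1:\tbinom{10}{3}r_3:\tbinom{10}{5}r_5=4:25:42 .
\end{equation}
In general weight, the rational numbers which take the place of \eqref{Manin} are the ratios of the determinants
\begin{equation}\label{def-D}
D(I)=\det\Bigl(\binom{w}{n}r_n(f_j)\Bigr)_{n\in I,\ 1\leq j\leq d}\qquad(I\subset J^\pm,\ |I|=d).
\end{equation}
Here $f_1,\ldots,f_d$ is a fixed basis of $S_k$ and the rows are in increasing order of $n$.

It is a basic problem in this theory to decide which sets of periods determine a cusp form. Over $\C$ this asks whether $D(I)\neq0$. Fukuhara \cite{Fu} found an explicit basis of $S_k^*$ consisting of odd periods. Lei, Ni and Xue \cite{LNX1,LNX2} conjectured the independence of periods of the same parity, and proved it for small sets and in large weight. Recently Lam \cite{Lam} and Wang \cite{Wa} proved that any $d$ periods $r_n$ with $n<m$ are independent, even for mixed parities. Their proofs rest on the positivity of integrals of Chebyshev systems. They leave open the arithmetic part of the problem: what the rational numbers $D(I)/D(I')$ are, which sets of periods remain independent modulo a prime, and how large the integers involved become.

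The purpose of the present paper is to answer these three questions. We read the Eichler--Shimura relations as a symmetrization over the Weyl group of type $A_2$ (Section \ref{sec-2}). An even period polynomial then becomes a linear relation among characters of $\mathrm{GL}_3$ on the matrices of trace zero. On that locus the Pieri rule turns into a recursion for lattice paths. The result is the formula
\[
D(I)=\Omega^\pm M(I),
\]
where $\Omega^\pm$ does not depend on $I$, and the positive integer $M(I)$ counts families of non-intersecting paths in a triangle (Theorem \ref{T-main}). The five integers in \eqref{Manin} are the first examples. This formula and its integral form are stated in Section \ref{sec-3} and proved in Section \ref{sec-proof1}.

In Section \ref{sec-4} we deduce a criterion for independence modulo a prime. We also evaluate $M(I)$ as a product when $I$ consists of the periods nearest to the center (Theorem \ref{T-prod}). This gives a non-vanishing result modulo $p$ for critical $L$-values (Corollary \ref{C-eigen}).

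Even period polynomials also describe the relations among double zeta values found by Gangl, Kaneko and Zagier \cite{GKZ}. In Section \ref{sec-5} we express the coefficients of these relations, with their signs, by the numbers $M(I)$.

Our last result concerns the size of integral period polynomials. They form lattices $W_\Z^\pm$ of rank $d$, and we show that
\begin{equation}\label{intro-height}
\log\covol(W_\Z^\pm)=\frac{\sqrt3\,L(2,\chi_{-3})}{16\pi}\,k^2+O(k\log^2k)
\end{equation}
(Theorem \ref{T-height} in Section \ref{sec-6}). The proofs of Theorems \ref{T-prod} and \ref{T-height} occupy Section \ref{sec-proof2}.

\section{Period polynomials and lattice paths}\label{sec-2}

In this section we put the Eichler--Shimura theory into a symmetric form and define the paths. For the basic facts on periods see \cite{KZ}, and for those on symmetric polynomials see \cite[Chapter I]{Mac}.

The Weyl group $\mathfrak{S}_3$ acts on the plane $x+y+z=0$ by permuting the coordinates. We regard homogeneous polynomial functions on this plane as binary forms in $x,y$, and put
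\[
e_2=xy+yz+zx,\qquad e_3=xyz,\qquad V=(x-y)(x-z)(y-z).
\]
For a binary form $h$ of degree $w$, let
\[
\Psi^+(h)=\sum_{\sigma\in\mathfrak{S}_3}\mathrm{sgn}(\sigma)\,\sigma h,\qquad
\Psi^-(h)=\sum_{\sigma\in\mathfrak{S}_3}\sigma h .
\]
For $n\in J^\pm$ with $n<m$ put $A_n=\Psi^\pm(x^{w-n}y^n)$. If $m$ is odd, put $A_m=\frac12\Psi^-(x^my^m)$. We define
\[
W^\pm=\Bigl\{(u_n)\in\C^{J^\pm}\Bigm|\sum_{n}u_nA_n=0\Bigr\},\qquad W^\pm_\Z=W^\pm\cap\Z^{J^\pm}.
\]

\begin{prop}[{Eichler--Shimura; see \cite[Section 1.1]{KZ}}]\label{P-ES}
The map
\[
f\longmapsto\Bigl((-1)^{\lfloor n/2\rfloor}\binom{w}{n}r_n(f)\Bigr)_{n\in J^\pm}
\]
is an isomorphism from $S_k$ onto $W^\pm$.
\end{prop}

\begin{remark}
The usual statement concerns the forms $u$ of degree $w$ with
\[
u(X,Y)+u(-Y,X)=u(X,Y)+u(X-Y,X)+u(-Y,X-Y)=0 .
\]
Consider $\sum(-1)^{\lfloor n/2\rfloor}\binom wn r_n(f)X^{w-n}Y^n$. Summed over odd $n$, it identifies $S_k$ with the odd solutions. Summed over even $n$, it identifies $S_k$ with a complement of $\C(X^w-Y^w)$ in the even solutions. The first equation says that an even $u$ is antisymmetric and an odd $u$ is symmetric. With $(x,y)=(X,-Y)$ the second becomes $u(x,y)+u(y,z)+u(z,x)=0$. This is $\sum u_nA_n=0$, where $u_n$ is the coefficient of $X^{w-n}Y^n$. Omitting $u_0$ amounts to dividing out $X^w-Y^w$.
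\end{remark}

We use the classical pairing on binary forms of degree $w$, given by
\begin{equation}\label{pairing}
\langle x^{w-n}y^n,\,x^{l}y^{w-l}\rangle=\delta_{nl}(-1)^n\binom wn^{-1}.
\end{equation}
A linear substitution $\gamma$ in both arguments multiplies it by $(\det\gamma)^w$. In particular it is $\mathfrak{S}_3$-invariant. Hence, if $\Psi^\pm(F)=6F$, $n\in J^\pm$ and $n<m$, then
\begin{equation}\label{pair-A}
\langle A_n,F\rangle=6(-1)^n\binom wn^{-1}[x^ny^{w-n}]F,
\end{equation}
where the bracket denotes a coefficient.

Next, for a positive integer $N$, let
\[
T_N=\{(a,b)\in\Z^2\mid 0\leq b\leq a,\ 2a+b\leq N\}.
\]
Through $(a,b)\mapsto(N-a-b,a,b)$, this is the set of partitions of $N$ into at most three parts. A \emph{path} is a sequence of points of $T_N$, possibly a single point, formed by east steps $(1,0)$ and north steps $(0,1)$. The \emph{sources} are the points $(a,0)\in T_N$ with $a$ odd. The \emph{sinks} are the points of $T_N$ with $2a+b=N$.

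For the sign $+$ we take $N=w-3$ and put $P_n=(n-1,0)$. All steps have weight $1$.

For the sign $-$ we take $N=w$ and put $P_n=(n,0)$. An east step ending at a sink has weight $2$. A north step ending on the line $a=b$ has weight $2$, or $3$ if its end point is also a sink. All other steps have weight $1$.

In both cases the points $P_n$ $(n\in J^\pm)$ are exactly the sources. The number of sinks is $|J^\pm|-d$, which is $\nu$ for the sign $+$ and $\nu+1$ for the sign $-$.

\begin{definition}
Let $I\subset J^\pm$ with $|I|=d$. We denote by $M(I)$ the number of families of pairwise disjoint paths which join the sources $P_n$ $(n\in J^\pm\setminus I)$ to the sinks. Each family is counted with the product of the weights of its steps. We denote by $g^\pm$ the greatest common divisor of all $M(I)$ with $I\subset J^\pm$.
\end{definition}

\section{The determinant formulas}\label{sec-3}

The two theorems of this section are the basis of everything that follows. We postpone their proofs to Section \ref{sec-proof1}.

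\begin{thrm}\label{T-main}
There are constants $\Omega^\pm\neq0$, depending only on the basis $f_1,\ldots,f_d$, such that
\begin{equation}\label{main}
D(I)=\Omega^\pm M(I)
\end{equation}
for every $I\subset J^\pm$ with $|I|=d$. Moreover $M(I)\geq1$ for every such $I$.
\end{thrm}

Let $\pr_I:\Z^{J^\pm}\to\Z^I$ be the projection. Covolumes are taken in the real span of the lattice, with the standard Euclidean metric.

\begin{thrm}\label{T-index}
For every $I\subset J^\pm$ with $|I|=d$ we have
\begin{equation}\label{index}
[\Z^I:\pr_I(W^\pm_\Z)]=\frac{M(I)}{g^\pm}.
\end{equation}
Also
\begin{equation}\label{covol}
\covol(W_\Z^\pm)=\frac1{g^\pm}\Bigl(\sum_{I}M(I)^2\Bigr)^{1/2},
\end{equation}
and $g^\pm$ divides $6^{\nu+1}w!$.
\end{thrm}

\begin{remark}
The consequence $D(I)\neq0$ of Theorem \ref{T-main} is not new; see \cite{Lam,Wa}. Those papers also treat mixed parities, about which we say nothing. The constants $\Omega^\pm$ play the role of the two normalizing periods in Manin's theorem, and we do not evaluate them.
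\end{remark}

\begin{example}\label{Ex-12}
Let $k=12$. In $T_7$ the only sink is $(3,1)$. It is reached by one path from $P_4=(3,0)$ and by three from $P_2=(1,0)$. Hence $M(\{2\})=1$ and $M(\{4\})=3$.

In $T_{10}$ the sinks are $(4,2)$ and $(5,0)$. The weighted numbers of paths from $P_1,P_3,P_5$ to them form the matrix
\[
\begin{pmatrix}25&4&0\\2&2&1\end{pmatrix}.
\]
As we recall in Section \ref{sec-proof1}, the numbers $M(I)$ are its maximal minors. Thus $M(\{1\})=4$, $M(\{3\})=25$ and $M(\{5\})=42$, and we recover \eqref{Manin}.
\end{example}

\begin{example}\label{Ex-24}
For the sign $+$ and $a\leq a'$, the reflection principle gives
\[
\binom{a'+b'-a}{b'}-\binom{a'+b'-a}{a'+1}
\]
paths from $(a,0)$ to $(a',b')$. For $k=24$, the sinks $(7,5),(8,3),(9,1)$ and the sources $P_2,P_4,\ldots,P_{10}$ give the matrix
\[
\begin{pmatrix}297&117&21&1&0\\110&56&20&4&0\\9&7&5&3&1\end{pmatrix}.
\]
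The values of $M(\{n,l\})$ are as follows, and $g^+=2$.
\[
\begin{array}{c|rrrr}
n\backslash l&4&6&8&10\\\hline
2&64&412&1164&1880\\
4&&1078&3630&6076\\
6&&&3762&7448\\
8&&&&3876
\end{array}
\]
\end{example}

\section{Independence of periods modulo primes}\label{sec-4}

Let $p$ be a prime. We say that the periods indexed by $I$ are \emph{independent modulo $p$} if $\pr_I$ induces an isomorphism $W_\Z^\pm/pW_\Z^\pm\to\mathbb{F}_p^I$. Theorem \ref{T-index} gives the following criterion at once.

\begin{cor}\label{C-modp}
The periods indexed by $I$ are independent modulo $p$ if and only if $p\nmid M(I)/g^\pm$. For $p>k-2$ this is equivalent to $p\nmid M(I)$.
\end{cor}

The theorem of Lam and Wang does not survive reduction, even modulo primes larger than the weight. In Example \ref{Ex-24}, the periods $r_2,r_6$ are dependent modulo $103$, and $r_2,r_8$ are dependent modulo $97$. There is, however, one choice of $I$ which is always good. Let $I_0^\pm$ be the set of the $d$ largest elements of $J^\pm$.

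\begin{thrm}\label{T-prod}
We have
\begin{align*}
M(I_0^+)&=\prod_{j=1}^{\nu}3^{6j-2-m}(2m-2j+1)\binom{2m}{m-3j}\binom{2m}{2j}^{-1},\\
M(I_0^-)&=2\prod_{j=0}^{\nu}3^{6j+1-m}(m-j)\binom{2m}{m-3j}\binom{2m}{2j+1}^{-1}.
\end{align*}
In particular, the periods indexed by $I_0^\pm$ are independent modulo every prime $p>k-2$.
\end{thrm}

The proof is in Section \ref{sec-proof2}. The formulas give the values $3$ and $42$ of Example \ref{Ex-12} and the value $3876$ of Example \ref{Ex-24}.

Now let $f\in S_k$ be a normalized Hecke eigenform, and let $\pp$ be a prime of its coefficient field above $p$. By Manin's theorem and Proposition \ref{P-ES}, we can choose $\omega^\pm\neq0$ so that the numbers $\binom wn r_n(f)/\omega^\pm$ $(n\in J^\pm)$ lie in the local ring $\mathcal{O}_\pp$ and are not all divisible by $\pp$.

\begin{cor}\label{C-eigen}
If $p\nmid M(I)/g^\pm$, then $\binom wn r_n(f)/\omega^\pm$ is a $\pp$-adic unit for some $n\in I$. In particular, if $p>k-2$, then $r_n(f)/\omega^\pm$ is a $\pp$-adic unit for some $n\in I_0^\pm$.
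\end{cor}

\begin{proof}
Since $\mathcal{O}_\pp$ is flat over $\Z$, the normalized vector of Proposition \ref{P-ES} lies in $W_\Z^\pm\otimes\mathcal{O}_\pp$. By \eqref{index}, $\pr_I$ maps this module isomorphically onto $\mathcal{O}_\pp^I$. The vector is not divisible by $\pp$, so neither is its image. The last assertion follows from Theorem \ref{T-prod}.
\end{proof}

\section{Relations among double zeta values}\label{sec-5}

Let $\zeta(r,s)=\sum_{0<a<b}a^{-r}b^{-s}$. We write $\equiv$ for congruence modulo the $\Q$-span of $\zeta(k)$ and the products $\zeta(r)\zeta(k-r)$ $(2\leq r\leq k-2)$. For $n\in J^+$ put
\[
Z_n=n!\,(w-n)!\,\zeta(n+1,k-1-n).
\]
The relations of Gangl, Kaneko and Zagier \cite{GKZ}, taken modulo products, are
\begin{equation}\label{GKZ}
\sum_{n\in J^+}u_nZ_n\equiv0\qquad(u\in W_\Z^+).
\end{equation}
We recall why they hold. Put $Z(x,y)=\sum_{r+s=k}\zeta(r,s)x^{r-1}y^{s-1}$, where the divergent value $\zeta(k-1,1)$ is replaced by $-\zeta(1,k-1)$. The double shuffle relations give
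\[
Z(x,y)+Z(y,x)\equiv Z(x,x+y)+Z(y,x+y)\equiv0 .
\]
They say that $Z(x,-y)$ changes sign under the transpositions $(x\,y)$ and $(x\,z)$. Pairing it with $\sum u_nA_n=0$ and using \eqref{pair-A}, we obtain \eqref{GKZ}.

Theorem \ref{T-main} allows us to solve \eqref{GKZ} for any $d$ of the values $Z_n$.

\begin{cor}\label{C-DZ}
Let $I\subset J^+$ with $|I|=d$, and let $n\in I$. Denote by $c(n,l)$ the number of elements of $I$ strictly between $n$ and $l$. Then
\[
M(I)Z_n+\sum_{l\in J^+\setminus I}(-1)^{(l-n)/2+c(n,l)}M\bigl((I\setminus\{n\})\cup\{l\}\bigr)Z_l\equiv0 .
\]
\end{cor}

\begin{proof}
For $l\in J^+$, let $D_l$ be the determinant \eqref{def-D} with its row $n$ replaced by $(\binom wl r_l(f_j))_j$. Expanding along that row, we see that $D_l=\binom wl r_l(f)$ for some $f\in S_k$ independent of $l$. Hence $((-1)^{(l-n)/2}D_l/\Omega^+)_l$ lies in $W^+$.

We have $D_n=D(I)$, and $D_l=0$ for the other $l\in I$. For $l\notin I$, reordering the rows gives $D_l=(-1)^{c(n,l)}D((I\setminus\{n\})\cup\{l\})$. Now apply \eqref{main} and \eqref{GKZ}.
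\end{proof}

\begin{example}
For $k=12$ we obtain $3Z_4\equiv Z_2$, which is the known relation $9\zeta(5,7)\equiv14\zeta(3,9)$. For $k=24$, $I=\{8,10\}$ and $n=8$, we obtain
\[
3876Z_8-7448Z_6+6076Z_4-1880Z_2\equiv0 .
\]
\end{example}

\begin{remark}
The space $W^+$ is also the space of the Ihara--Takao relations
$\sum_n u_n\{\bar\sigma_{n+1},\bar\sigma_{k-1-n}\}=0$
in the depth-graded motivic Lie algebra (see \cite[Section 1.3]{Br}). So these relations have the same description by paths.
\end{remark}

\section{The size of integral period polynomials}\label{sec-6}

Let
\begin{equation}\label{mu}
\mu=-\frac2\pi\int_0^{\pi/6}\log(2\sin\theta)\,d\theta=\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})=0.32306\ldots.
\end{equation}
The second equality follows from the Fourier series of $\log(2\sin\theta)$. By a theorem of Smyth \cite{Sm}, $\mu$ is the logarithmic Mahler measure of $1+x+y$. The following theorem contains \eqref{intro-height}, and is proved in Section \ref{sec-proof2}.

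\begin{thrm}\label{T-height}
For either sign, both $\log\max_I M(I)$ and $\log\covol(W_\Z^\pm)$ are equal to
\[
\frac{\mu}{12}k^2+O(k\log^2k).
\]
\end{thrm}

Since $d=k/12+O(1)$, Minkowski's theorem and Hadamard's inequality give the following.

\begin{cor}
The lattice $W_\Z^\pm$ contains a non-zero vector whose entries are at most $\exp(\mu k+O(\log^2k))$ in absolute value. Among any $d$ linearly independent vectors of $W_\Z^\pm$, there is one with an entry of absolute value at least $\exp(\mu k-O(\log^2k))$.
\end{cor}

Thus any complete system of Ihara--Takao relations of weight $k$ with integer coefficients involves an integer of size at least $(1.3813\ldots)^{k-o(k)}$.

\begin{remark}
Families of disjoint paths correspond in the usual way to lozenge tilings. Here there are $k^2/12+O(k)$ lozenges, and $\mu$ is the maximal entropy per lozenge (see \cite{CKP,Ke}). So the main term for $\max_IM(I)$ is the one suggested by the variational principle for tilings. Our proof does not use that principle, and it yields the error term.
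\end{remark}

\section{Proof of the determinant formulas}\label{sec-proof1}

Put
\begin{equation}\label{def-F}
F_j^+=Ve_3^{2j-1}e_2^{m-3j}\quad(1\leq j\leq\nu),\qquad
F_j^-=e_3^{2j}e_2^{m-3j}\quad(0\leq j\leq\nu).
\end{equation}
Let $\LL^\pm$ be the free $\Z$-module with basis $\{F_j^\pm\}$. By the fundamental theorem on symmetric polynomials, $\LL^+$ (resp.\ $\LL^-$) consists of the restrictions to $x+y+z=0$ of the alternating (resp.\ symmetric) forms of degree $w$ in $\Z[x,y,z]$.

For $P=(a,b)\in T_N$, put $|P|=a+b$ and $\lambda=(N-a-b,a,b)$. Let $\Phi_P\in\LL^\pm$ be the restriction of $Vs_\lambda$ for the sign $+$, and of $m_\lambda$ for the sign $-$. Here $s_\lambda$ is the Schur polynomial and $m_\lambda$ is the monomial symmetric polynomial. The elements $\Phi_P$ generate $\LL^\pm$. Since $Vs_\lambda$ is the antisymmetrization of $x^{\lambda_1+2}y^{\lambda_2+1}z^{\lambda_3}$, we have for both signs
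\begin{equation}\label{A-Phi}
A_n=\Phi_{P_n}\qquad(n\in J^\pm).
\end{equation}
Let $B(P,Q)$ be the weighted number of paths from $P$ to $Q$.

\begin{lem}\label{L-str}
The elements $\Phi_Q$, where $Q$ runs over the sinks, form a $\Z$-basis of $\LL^\pm$. For every $P\in T_N$ we have
\begin{equation}\label{straight}
\Phi_P=\sum_{Q}(-1)^{|Q|-|P|}B(P,Q)\,\Phi_Q .
\end{equation}
\end{lem}

\begin{proof}
If $P$ is a sink, \eqref{straight} is trivial. Otherwise $\lambda_1>\lambda_2$, so $\kappa=(\lambda_1-1,\lambda_2,\lambda_3)$ is a partition. Consider the partitions $\lambda'$ with at most three parts obtained by increasing one part of $\kappa$ by $1$. They correspond to $P$ and to those of the points $(a+1,b)$, $(a,b+1)$ which lie in $T_N$.

By the Pieri rule, $(x+y+z)s_\kappa=\sum_{\lambda'}s_{\lambda'}$. Similarly $(x+y+z)m_\kappa=\sum_{\lambda'}c_{\lambda'}m_{\lambda'}$, where $c_{\lambda'}$ is the multiplicity in $\lambda'$ of the increased part. This multiplicity is $1$ for $\lambda'=\lambda$. In the other cases it is the weight of the corresponding step. Restricting to $x+y+z=0$, we obtain for both signs
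\[
\Phi_P=-\sum_{P\to P'}\mathrm{wt}(P\to P')\,\Phi_{P'},
\]
where the sum is over the steps in $T_N$ starting at $P$.

Every step increases $2a+b$, so \eqref{straight} follows by descending induction. Hence the $\Phi_Q$ generate $\LL^\pm$. Their number is the rank of $\LL^\pm$, so they form a basis.
\end{proof}

\begin{lem}\label{L-pos}
We have $M(I)\geq1$ for every $I\subset J^\pm$ with $|I|=d$.
\end{lem}

\begin{proof}
Let $(a_i,0)$ be the sources $P_n$ with $n\notin I$, and let $(\alpha_i,\beta_i)$ be the sinks. Number both from left to right, starting with $i=1$. Then $\alpha_{i+1}=\alpha_i+1$ and $\beta_{i+1}=\beta_i-2$, and the last $\alpha_i$ is $\lfloor N/2\rfloor$. Hence
\[
2i-1\leq a_i\leq\alpha_i,\qquad \alpha_i-\beta_i\geq3(i-1).
\]
So both $(a_i,0)$ and $(\alpha_i,\beta_i)$ lie in the region
\[
\mathcal{D}_i=\{(a,b)\mid a\geq a_i,\ b\leq\beta_i,\ a-b\geq2i-2\}.
\]
Start at $(a_i,0)$. Go north whenever this is possible within $\mathcal{D}_i$, and east otherwise. In column $a$ this path climbs to the height $\min(\beta_i,a-2i+2)$. It therefore reaches $(\alpha_i,\beta_i)$, where we stop it, and it lies in $T_N$.

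Each of its points satisfies $a=a_i$, or $b=\beta_i$, or $a-b\leq2i-1$. Hence it avoids $\mathcal{D}_j$ for all $j>i$, and the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $B=(B(P_n,Q))_{Q,n}$, with rows and columns ordered from left to right. The sources lie on one side of a triangle and the sinks on another. By planarity, a family of disjoint paths joins them in this order. The Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} states that a minor of the path matrix of an acyclic graph is the signed weighted count of the families of disjoint paths. Here it gives
\begin{equation}\label{LGV}
\det B_{J^\pm\setminus I}=M(I),
\end{equation}
where the subscript indicates the columns which are kept. By Lemma \ref{L-pos}, $B$ has full row rank.

All $|P_n|$ are odd. So by \eqref{A-Phi} and Lemma \ref{L-str}, $B$ is the matrix of the $A_n$ in the $\Z$-basis $\{(-1)^{|Q|-1}\Phi_Q\}$ of $\LL^\pm$. In particular $W^\pm=\ker B$.

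Let $U$ be a matrix whose columns form a basis of $\ker B$, and let $U_I$ consist of its rows indexed by $I$. The position of $n$ in $J^\pm$ differs from $\lfloor n/2\rfloor$ by a constant. Hence the duality between the Pl\"ucker coordinates of the kernel and of the row space reads
\begin{equation}\label{Plucker}
\det U_I=c\,(-1)^{\sum_{n\in I}\lfloor n/2\rfloor}M(I),
\end{equation}
with $c\neq0$ independent of $I$. Take for the columns of $U$ the images of $f_1,\ldots,f_d$ in Proposition \ref{P-ES}. Then the signs cancel, and we obtain \eqref{main}.
\end{proof}

We next record an identity which is used twice. It is a form of the device by which the double zeta values are reduced to those with odd arguments in \cite{GKZ}. For a binary form $h$ of degree $w$, put
\[
\partial h=h(x+y,y)-h(x,y),\qquad h^\pm=\tfrac12\bigl(h(x,y)\pm h(-x,y)\bigr).
\]
The form $h(x+y,y)=h(-z,y)$ is the image of $h(-x,y)$ under the transposition $(x\,z)$. Therefore
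\begin{equation}\label{shift}
\Psi^\pm(\partial h)=-2\Psi^\pm(h^\pm).
\end{equation}
Note that $\Psi^\pm$ sends each monomial occurring in $h^\pm$ to $0$, to $\pm A_n$ for some $n\in J^\pm$, or to $2A_m$.

\begin{proof}[Proof of Theorem \ref{T-index}]
In \eqref{Plucker}, take for $U$ a $\Z$-basis of $W_\Z^\pm$. This lattice is a direct summand of $\Z^{J^\pm}$, so the minors $\det U_I$ have no common factor. Hence $|c|=1/g^\pm$. This gives \eqref{index}, and the Cauchy--Binet formula gives \eqref{covol}.

By \eqref{LGV}, $g^\pm$ is the order of the group $G=\LL^\pm/\sum_n\Z A_n$. Let $\mathcal{M}$ be the module of integral binary forms of degree $w$, and let $\psi:\mathcal{M}\to G$ be induced by $\Psi^\pm$. Its image contains $6G$, so it has index dividing $6^{\nu+1}$.

By \eqref{shift}, $\psi$ vanishes on $\partial\mathcal{M}$. In particular it kills $y^w=\partial(xy^{w-1})$, and hence also $x^w$. We have
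\[
\partial(x^py^{w-p})=p\,x^{p-1}y^{w-p+1}+(\text{lower powers of }x)\qquad(1\leq p\leq w).
\]
So $\Z x^w+\partial\mathcal{M}$ has index $w!$ in $\mathcal{M}$, and the order of $\psi(\mathcal{M})$ divides $w!$. Thus $g^\pm$ divides $6^{\nu+1}w!$.
\end{proof}

\section{Proofs of Theorems \ref{T-prod} and \ref{T-height}}\label{sec-proof2}

Let $B'$ be the matrix of the $A_n$ in the basis \eqref{def-F}. It differs from $B$ by a unimodular matrix, so its maximal minors are the numbers $\pm M(I)$. In both proofs we compute these minors by applying suitable linear functionals to $\LL^\pm$.

\begin{proof}[Proof of Theorem \ref{T-prod}]
Let $j$ run over the range in \eqref{def-F}, and write $F_j=F_j^\pm$. Put $n_j=2j$ for the sign $+$ and $n_j=2j+1$ for the sign $-$. These numbers form $J^\pm\setminus I_0^\pm$, and they are less than $m$ because $d\geq1$. We have
\begin{equation}\label{two-det}
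|\det(\langle A_{n_i},F_j\rangle)|=M(I_0^\pm)\,|\det(\langle F_i,F_j\rangle)| .
\end{equation}

First consider the left-hand side. At $x=1$ we have
\[
e_2=-(1+y+y^2),\qquad e_3=-y(1+y),\qquad V=2+3y-3y^2-2y^3 .
\]
Hence $F_j$ is divisible by $y^{n_j-1}$, and its coefficient of $y^{n_j}$ is $\pm t_j$. Here $t_j=2m-2j+1$ for the sign $+$, and $t_j=m-j$ for the sign $-$. Use \eqref{pair-A}, noting that exchanging $x$ and $y$ changes $F_j$ at most by a sign. We see that the matrix is triangular, and
\begin{equation}\label{left}
|\det(\langle A_{n_i},F_j\rangle)|=\prod_j6\,t_j\binom{w}{n_j}^{-1}.
\end{equation}

Next consider the Gram determinant. Let $\rho=e^{2\pi i/3}$, $\xi=x-\rho y$ and $\eta=x-\bar\rho y$. Then
\[
\xi\eta=-e_2,\qquad \xi^3+\eta^3=V,\qquad \xi^3-\eta^3=3\sqrt{-3}\,e_3 .
\]
Put $G_0=(\xi\eta)^m$ and $G_j=\xi^{m+3j}\eta^{m-3j}\mp\xi^{m-3j}\eta^{m+3j}$ for $j\geq1$. Then $F_j$ is a linear combination of the $G_l$ with $l\leq j$ in the same range. The coefficient of $G_j$ has absolute value $27^{-(n_j-1)/2}$.

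The substitution $(x,y)\mapsto(\xi,\eta)$ has determinant $\sqrt{-3}$. So by \eqref{pairing} the $G_j$ are mutually orthogonal, and
\[
|\langle G_j,G_j\rangle|=(2-\delta_{j0})\,3^m\binom{w}{m-3j}^{-1}.
\]
Therefore
\begin{equation}\label{right}
|\det(\langle F_i,F_j\rangle)|=\prod_j(2-\delta_{j0})\,3^{m-3(n_j-1)}\binom{w}{m-3j}^{-1}.
\end{equation}
Substituting \eqref{left} and \eqref{right} into \eqref{two-det}, we obtain the two formulas. No prime larger than $w$ occurs in them, so the last assertion follows from Corollary \ref{C-modp}.
\end{proof}

For Theorem \ref{T-height} we take as functionals the values at zeros of $x^w+y^w+z^w$. The location of these zeros on circular arcs is classical (see \cite{Be}), and we find them by the argument of Rankin and Swinnerton-Dyer \cite{RS}. From now on $k$ is large and all implied constants are absolute. We write $k^{O(X)}$ for a positive quantity whose logarithm is $O(X\log k)$.

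For $0\leq\theta\leq\pi/6$, put
\[
s(\theta)=(e^{i\theta},\,-e^{-i\theta},\,-2i\sin\theta),\qquad v=4\sin^2\theta\in[0,1].
\]
At the point $s(\theta)$ we have $e_2=v-1$, $e_3^2=-v$ and $V=-2(1+2v)\cos\theta$. The form $H=x^w+y^w+z^w$ takes the value
\[
H(s(\theta))=2\cos w\theta+(-v)^m .
\]
This alternates in sign at $\theta=j\pi/w$ $(0\leq j\leq\nu)$. Hence it has a zero $\theta_j$ between $(j-1)\pi/w$ and $j\pi/w$ for $1\leq j\leq\nu$.

Write $s_j=s(\theta_j)$, $v_j=4\sin^2\theta_j$ and $\varphi_j=(j-\frac12)\pi/w$. From $|\cos w\theta_j|=v_j^m/2$ we obtain
\begin{equation}\label{node}
w|\theta_j-\varphi_j|=\arcsin(v_j^m/2)\leq\min(\pi/6,\,v_j^m).
\end{equation}
So the $\theta_j$ are at distance at least $\pi/(3w)$ from each other, from $0$ and from $\pi/6$. By the concavity of the sine, we also have
\begin{equation}\label{gap}
1-v_j\geq1-2\sin\theta_j\geq\sqrt3\Bigl(\frac\pi6-\theta_j\Bigr)\geq\frac{\sqrt3\,\pi}{w}\Bigl(\nu-j+\frac13\Bigr).
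\end{equation}

Put $\varepsilon=m-3\nu\in\{0,1,2\}$, and define the forms
\[
Y=Ve_3e_2^\varepsilon,\qquad R_j=e_3(s_j)^2\,e_2^3-e_2(s_j)^3\,e_3^2 .
\]
Then $R_j(s(\theta))=v_jv\,(q(v)-q(v_j))$, where
\[
q(v)=\frac{(1-v)^3}{v},\qquad q'(v)=-\frac{(1-v)^2(1+2v)}{v^2}.
\]
Hence the separation of the $\theta_j$ implies
\begin{equation}\label{poly}
|Y(s_j)|,\quad |R_l(s_j)|\ \ (l\neq j),\quad
\Bigl|\frac{d}{d\theta}R_j(s(\theta))\Bigr|_{\theta=\theta_j}\qquad\text{are all }k^{O(1)}.
\end{equation}

\begin{lem}\label{L-E}
The matrix $E=(F_l^+(s_j))_{1\leq j,l\leq\nu}$ satisfies
\[
\log|\det E|=-\frac{\mu}{12}k^2+O(k\log k).
\]
\end{lem}

\begin{proof}
Since $F_l^+=Y(e_3^2)^{l-1}(e_2^3)^{\nu-l}$, the Vandermonde formula gives
\begin{equation}\label{Vand}
|\det E|^2=\prod_j\Bigl(|Y(s_j)|^2\prod_{l\neq j}|R_l(s_j)|\Bigr).
\end{equation}
The symmetric form $H$ is $e_2^\varepsilon$ times a form of degree $\nu$ in $e_2^3$ and $e_3^2$. It vanishes at the $s_j$, where the ratios $e_2^3/e_3^2=q(v_j)$ are distinct and non-zero. Hence
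\[
H=c\,e_2^\varepsilon R_1\cdots R_\nu
\]
with a constant $c$. Evaluating at $(1,0,-1)$, we find $|c|\,v_1\cdots v_\nu=2$.

Now differentiate $H(s(\theta))$ at $\theta_j$. The term $2\cos w\theta$ contributes between $\sqrt3\,w$ and $2w$ in absolute value. By \eqref{gap}, the other term contributes at most
\[
2w\Bigl(1-\frac{\pi}{\sqrt3\,w}\Bigr)^{w-1}<\frac w2 .
\]
So the absolute value of the derivative lies between $w$ and $3w$. Comparing this with the factorization of $H$ and using \eqref{poly}, we obtain
\[
\prod_{l\neq j}|R_l(s_j)|=k^{O(1)}v_1\cdots v_\nu .
\]
Hence \eqref{Vand} gives
\[
\log|\det E|=\nu\sum_{j=1}^\nu\log(2\sin\theta_j)+O(k\log k).
\]
The function $\log(2\sin\theta)$ is monotone and $\theta_1\geq\pi/(3w)$. Comparison with the integral \eqref{mu} therefore shows that the sum is $-\mu w/2+O(\log k)$. Since $\nu=w/6+O(1)$, the lemma follows.
\end{proof}

\begin{lem}\label{L-C}
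The matrix $C=(A_n(s_j))_{1\leq j\leq\nu,\ n\in J^+}$ satisfies
\[
\log\det(CC^*)=O(k\log^2k).
\]
\end{lem}

\begin{proof}
The entries of $C$ are at most $6$ in absolute value, so its $\nu$ singular values are $O(k)$. It is enough to show that all of them are at least $k^{-O(k)}$, and that only $O(\log k)$ of them are less than $1$.

For the first claim we construct a right inverse of $C$. Let $L_j$ be the multiple of $Y\prod_{l\neq j}R_l$ which takes the value $1$ at $s_j$. It is an alternating form of degree $w$, so $L_j=\frac16\Psi^+(L_j)$. It vanishes at $s_l$ for $l\neq j$. By \eqref{poly}, its coefficients are at most $k^{O(k)}$.

We have $\Psi^+(x^w)=0$. For $p<w$ we have
\[
x^py^{w-p}=\partial\Bigl(\frac{y^wB_{p+1}(x/y)}{p+1}\Bigr),
\]
where $B_{p+1}$ is the Bernoulli polynomial, whose coefficients are at most $k^{O(k)}$. So \eqref{shift} gives $L_j=\sum_nX_{nj}A_n$ with $|X_{nj}|\leq k^{O(k)}$. Then $CX$ is the identity matrix, which proves the first claim.

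For the second claim write $n=2a$, where $0<a<m/2$. The two terms of $A_{2a}$ which do not involve $z$ contribute $2i\sin((w-4a)\theta_j)$ at $s_j$. Each of the other four is at most $v_j^a$ in absolute value. By \eqref{node}, we can therefore write $C=C_0+C_1$ with
\[
(C_0)_{j,2a}=2i\sin((w-4a)\varphi_j)=2i(-1)^{j-1}\cos\frac{\pi a(2j-1)}{m},\qquad
|(C_1)_{j,2a}|\leq6v_j^a .
\]
For $1\leq j,l\leq\nu$ we have
\[
\sum_{a=0}^{m-1}\cos\frac{\pi a(2j-1)}m\cos\frac{\pi a(2l-1)}m=\frac m2\,\delta_{jl}.
\]
The summand is invariant under $a\mapsto m-a$ and vanishes at $a=m/2$. It follows that $(C_0C_0^*)_{jl}=m\delta_{jl}-2(-1)^{j+l}$. The least eigenvalue of this matrix is $m-2\nu\geq m/3$. On the other hand, by \eqref{gap} the Hilbert--Schmidt norm of $C_1$ satisfies
\[
\|C_1\|_{\mathrm{HS}}^2\leq36\sum_{j=1}^\nu\frac1{1-v_j}=O(k\log k).
\]

Suppose that $t$ singular values of $C$ are less than $\frac12\sqrt{m/3}$. Then there is a $t$-dimensional space of row vectors $\mathbf{u}$ on which $\|\mathbf{u}C\|\leq\frac12\sqrt{m/3}\,\|\mathbf{u}\|$. On this space $\|\mathbf{u}C_1\|\geq\frac12\sqrt{m/3}\,\|\mathbf{u}\|$. Thus $tm/12\leq\|C_1\|_{\mathrm{HS}}^2$, and $t=O(\log k)$.
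\end{proof}

\begin{proof}[Proof of Theorem \ref{T-height}]
There are at most $2^k$ sets $I$, and $\log g^\pm=O(k\log k)$ by Theorem \ref{T-index}. So by \eqref{covol}, the two quantities in the theorem and $\frac12\log\sum_IM(I)^2$ agree up to $O(k\log k)$.

For the sign $+$ we have $C=EB'$. The Cauchy--Binet formula gives
\[
\det(CC^*)=|\det E|^2\sum_IM(I)^2,
\]
and the assertion follows from Lemmas \ref{L-E} and \ref{L-C}.

For the sign $-$ we compare paths. Let $K(N)$ be the maximum, over all choices of sources, of the unweighted number of families of disjoint paths in $T_N$ which cover all the sinks. We claim that $K(N)\leq K(N+3)$.

Extend each path of a family in $T_N$ by an east step followed by a north step. The new points are distinct and lie outside $T_N$. The paths now end at all the sinks of $T_{N+3}$ with $b\geq1$. If $N$ is even, there is no other sink. If $N$ is odd, there is one more, namely $((N+3)/2,0)$. In that case one of $((N+1)/2,0)$ and $((N+3)/2,0)$ is a source, and we join it to this sink along the axis. This path meets no other, since it lies outside $T_N$ and the other new points have $b\geq1$. The construction is injective, which proves the claim.

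A step of weight greater than $1$ ends at a sink or on the line $a=b$. So the weight of a disjoint family lies between $1$ and $3^k$. Consequently
\[
K(w-3)\leq\max_{I\subset J^-}M(I)\leq3^kK(w+3).
\]
Here $K(w-3)$ and $K(w+3)$ are the maxima of $M(I)$ for the sign $+$ in the weights $k$ and $k+6$. The case already proved therefore gives the result.
\end{proof}

\end{document}
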